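# The large-friction limit of the pressureless Euler–Navier–Stokes system by a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Shou and Zhang proved that the pressureless Euler–Navier–Stokes system is globally well posed for small critical data, uniformly in the relaxation time $\tau$. They also proved that for $d\ge3$ it converges to the drift-flux model at rate $\sqrt\tau$. We give a short proof of both results. We write the system so that $\tau$ enters only through an averaging equation, which still makes sense at $\tau=0$. One difference estimate then gives existence, uniqueness and the convergence rate. It also extends the rate to $d=2$.

## 1. Results

Let $d\ge2$ and $\mathcal L=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div}$, with $\mu>0$ and $\nu:=2\mu+\lambda>0$. Let $P$ be smooth on $(0,\infty)$, with $\gamma:=P'(1)>0$. The system, posed on $\mathbb R^d$, is

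$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0, &&(\rho u)_t+\operatorname{div}(\rho u\otimes u)=-\tfrac1\tau\rho(u-v),\\
&n_t+\operatorname{div}(nv)=0, &&(nv)_t+\operatorname{div}(nv\otimes v)+\nabla P(n)=\mathcal Lv+\tfrac1\tau\rho(u-v).
\end{aligned}\tag{1}
$$

Put $a=n-1$ and $U=(\rho,u,a,v)$. Adding the two momentum equations, and dividing the first of them by $\rho$, gives

$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&a_t+\operatorname{div}(av)+\operatorname{div}v=0,\\
&v_t-\mathcal Lv+\gamma\nabla a=-(\rho u+av)_t-\operatorname{div}S(U),\\
&\tau(u_t+u\cdot\nabla u)+u=v,
\end{aligned}\tag{2}
$$

where

$$S(U)=\rho u\otimes u+(1+a)v\otimes v+q(a)\,\mathrm{Id},\qquad q(a)=P(1+a)-P(1)-\gamma a.$$

At $\tau=0$ the last equation says $u=v$, and (2) is exactly the drift-flux model.

**Notation.** Set $s=d/2$. Write $f_j=\dot\Delta_jf$ for the homogeneous Littlewood–Paley blocks, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$. Put

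$$B^\sigma=\dot B^\sigma_{2,1},\qquad X^\sigma=B^{\sigma-1}\cap B^\sigma,\qquad Y^\sigma=B^{\sigma-1}+B^\sigma .$$

The norms are $\sum_jc_j\|f_j\|$, with $c_j=2^{j\sigma}$, $2^{j\sigma}(1+2^{-j})$ and $2^{j\sigma}\min(1,2^{-j})$ respectively. For each such space $Z$, **$L^pZ$ denotes the Chemin–Lerner space**, usually written $\widetilde L^p(Z)$, with norm $\sum_jc_j\|f_j\|_{L^p_tL^2_x}$. This norm dominates the ordinary one and equals it for $p=1$. We also put

$$W=L^1B^s\cap L^2B^{s-1}.$$

A *strong solution* is a distributional solution with $n>0$ such that, for every finite $T$,

$$\rho,a\in C([0,T];X^s),\quad u,v\in C([0,T];B^{s-1})\cap L^1(0,T;B^{s+1}),\quad \tau u\in C([0,T];B^{s+1}).$$

Recall that $B^s\subset C_0$ and $B^{s-1}\subset L^d$. Hence $u$ has a Lipschitz flow, and the formula along characteristics shows that $\rho$ stays nonnegative, or positive, if it is so initially. The equations make the densities and momenta absolutely continuous in time with values in $L^2_{\rm loc}$, so Leibniz's rule applies. Thus (1) and (2) have the same strong solutions when $\tau>0$ and $\rho_0>0$.

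**Theorem 1.** *There are $\kappa,C>0$, depending only on $d,\mu,\lambda,P$, with the following property. Let $\tau\in[0,1]$ and $\rho_0\ge0$, with $u_0=v_0$ if $\tau=0$. Suppose that $\|\rho_0\|_{X^s}+I_0\le\kappa$, where*

$$I_0=\|a_0\|_{X^s}+\|(u_0,v_0)\|_{B^{s-1}}+\tau\|u_0\|_{B^{s+1}}.$$

*Then (2) has a unique global strong solution. On $\mathbb R_+$ it satisfies*

$$\|\rho\|_{L^\infty B^\sigma}\le C\|\rho_0\|_{B^\sigma}\qquad(\sigma=s-1,\ s),\tag{3}$$

$$\|(u,v)\|_{L^\infty B^{s-1}\cap L^1B^{s+1}}+\tau\|u\|_{L^\infty B^{s+1}}+\|a\|_{L^\infty X^s\cap L^1Y^{s+1}}\le CI_0,\tag{4}$$

$$\|u-v\|_W\le C\sqrt\tau\,I_0,\qquad \|u-v\|_{L^1Y^s}\le C\tau I_0.\tag{5}$$

**Theorem 2.** *Let $U^\tau$ and $U^0$ be solutions from Theorem 1 with parameters $\tau$ and $0$, and possibly different data. Write $\delta f=f^\tau-f^0$, let $M=\rho u+nv$ be the total momentum, and put*

$$D=\|(\delta\rho,\delta a)(0)\|_{X^{s-1}}+\|\delta M(0)\|_{B^{s-2}}.\tag{6}$$

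*For every $d\ge2$, on $\mathbb R_+$,*

$$\|(\delta\rho,\delta a)\|_{L^\infty X^{s-1}}+\|\delta M\|_{L^\infty B^{s-2}}+\|(\delta u,\delta v)\|_{L^1B^s}+\|\delta a\|_{L^1Y^s}\le C(D+\sqrt\tau).\tag{7}$$

*Consequently, for $0<\eta\le1$,*

$$\|(\delta\rho,\delta a)\|_{L^\infty B^{s-\eta}}+\|(\delta u,\delta v)\|_{L^1B^{s+1-\eta}}\le C(D+\sqrt\tau)^\eta.\tag{8}$$

*If $d\ge3$, the same holds with $M$ replaced in (6) and (7) by the mixed velocity $V=M/(\rho+n)$.*

### Previous results and what is new

Theorem 1 is the uniform well-posedness theorem of Li, Shou and Zhang [10, Theorem 2.1], together with its drift-flux counterpart [10, Corollary 2.2]. Theorem 2 for $d\ge3$ is their large-friction limit [10, Theorem 2.3]. I know of no other proof of these results. The decay and low-Mach-number results that [10] builds on them are not treated here.

For fixed $\tau$, global solutions on the torus go back to Choi and Kwon [2]. Lemarié [9] and Danchin [6] treat an incompressible carrier fluid with $\tau=1$, the latter by elementary energy methods.

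The proof in [10] has five parts:

- a priori estimates that control the singular drag separately at low and high frequencies;
- a nonlinear approximation scheme and a compactness argument;
- a separate uniqueness proof using variable-coefficient parabolic estimates, written out for $d\ge3$;
- a second compactness argument, to construct the drift-flux solution;
- the derivation and analysis of an error system for $V$.

Here these are replaced by one bound and one difference estimate for a single map. Three observations make this possible.

1. The last equation of (2) makes $u$ an average of past values of $v$. So $u$ inherits the bounds of $v$, and no singular term appears in the fluid equation.
2. The map is a contraction in a norm that does not involve $\tau$, and $\tau=0$ is allowed. The large-friction limit is then just the dependence of a fixed point on a parameter.
3. In conservative form, one paraproduct splitting makes the difference estimate valid for all $d\ge2$. The usual devices for uniqueness in dimension two, logarithmic interpolation [4] or Lagrangian coordinates [5], are not needed.

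The case $d=2$ of Theorem 2 appears to be new.

Several ingredients are borrowed. The spaces, including $L^1Y^s$ for $(u-v)/\tau$, are those of [10], where the momentum equations are also added in order to study the limit. The energy in Lemma 2 is a version of Danchin's [3], and $\nabla b$ there is an effective velocity as in [8]. Boundedness in a high norm with contraction in a low norm is classical [11]. A related use of the momentum for one-phase flow appears in [7].

## 2. Standard tools

We work on $[0,T]$ with $T<\infty$. The constants in $\lesssim$ never depend on $T$, on $\tau$, or on the small number $\varepsilon$ used below.

Let $\Pi_fg=\sum_j\dot S_{j-1}f\,g_j$ be Bony's paraproduct, and put $\Pi'_fg=fg-\Pi_fg$. We use the following textbook estimates [1, Chapter 2]. They also hold in Chemin–Lerner norms, with Hölder's rule in time.

**(P)** $\Pi$ maps $B^\alpha\times B^\beta$ boundedly to $B^{\alpha+\beta-s}$ if $\alpha\le s$. So does $\Pi'$ if $\beta\le s$ and $\alpha+\beta>0$.

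**(F)** If $F$ is smooth on an open interval containing $0$, $F(0)=0$, and $f$ takes values in a fixed compact subinterval, then $\|F(f)\|_{B^s}\lesssim\|f\|_{B^s}$.

Since $2s-1>0$, (P) gives the product laws

$$B^s\cdot B^s\subset B^s,\qquad B^s\cdot B^{s-1}\subset B^{s-1},\qquad X^s\cdot Y^s\subset B^{s-1}.$$

We also need the usual commutator estimate [1, Lemma 2.100], in the form

$$\sum_j2^{j(\sigma+1)}\|[\dot\Delta_j,w]f\|\lesssim\|w\|_{B^{s+1}}\|f\|_{B^\sigma}\qquad(-s-1<\sigma\le s).$$

To check the range, write the commutator as $[\dot\Delta_j,\Pi_w]f-\Pi'_wf_j+\dot\Delta_j\Pi'_wf$. The first two terms have norm $\lesssim2^{-j}\|w\|_{B^{s+1}}\sum_{|k-j|\le4}\|f_k\|$, by the mean value theorem and Bernstein's inequality. The third is covered by (P).

Let $Af$ be either $w\cdot\nabla f$ or $\operatorname{div}(fw)$. Integration by parts shows that $\langle(Af)_j,f_j\rangle$ equals, respectively,

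$$\langle[\dot\Delta_j,w]\cdot\nabla f,f_j\rangle-\tfrac12\langle f_j\operatorname{div}w,f_j\rangle,\qquad -\langle[\dot\Delta_j,w]f,\nabla f_j\rangle+\tfrac12\langle f_j\operatorname{div}w,f_j\rangle .$$

Hence, at each time,

$$|\langle(Af)_j,f_j\rangle|\le R_j\|f_j\|,\qquad\sum_j2^{j\sigma}R_j\lesssim\|w\|_{B^{s+1}}\|f\|_{B^\sigma}.\tag{9}$$

This holds for $s-1\le\sigma\le s+1$ in the first case, and for $s-2\le\sigma\le s$ in the second.

Finally, for $y,k,H\ge0$,

$$\tfrac12(y^2)'+ky^2\le Hy\quad\Longrightarrow\quad y(t)\le e^{-kt}y(0)+\int_0^te^{-k(t-t')}H(t')\,dt'.\tag{10}$$

In particular, $\|y\|_{L^\infty}+k\|y\|_{L^1}\lesssim y(0)+\|H\|_{L^1}$.

## 3. Two linear estimates

In this section $\|w\|_{L^1B^{s+1}\cap L^2B^s}\le\varepsilon$, with $\varepsilon$ small. Each estimate applies to solutions for which its left side is finite.

**Lemma 1 (transport and averaging).**

*(a) If $\rho_t+\operatorname{div}(\rho w)=f$ and $\sigma\in\{s-2,s-1,s\}$, then*

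$$\|\rho\|_{L^\infty B^\sigma}\lesssim\|\rho(0)\|_{B^\sigma}+\|f\|_{L^1B^\sigma}.$$

*(b) If $\tau(u_t+w\cdot\nabla u)+u=h$ with $\tau>0$, $\sigma\in\{s-1,s,s+1\}$ and $1\le p\le\infty$, then*

$$\|u\|_{L^pB^\sigma}+\tau^{1/p}\|u\|_{L^\infty B^\sigma}\lesssim\tau^{1/p}\|u(0)\|_{B^\sigma}+\|h\|_{L^pB^\sigma}.$$

*Proof.* By (9) and (10),

$$
\begin{aligned}
\|\rho_j(t)\|&\le\|\rho_j(0)\|+\int_0^t(\|f_j\|+R_j)\,dt',\\
\|u_j(t)\|&\le e^{-t/\tau}\|u_j(0)\|+\int_0^te^{-(t-t')/\tau}\big(\tau^{-1}\|h_j\|+R_j\big)\,dt'.
\end{aligned}\tag{11}
$$

Young's inequality turns the second line into

$$\|u_j\|_{L^pL^2}+\tau^{1/p}\|u_j\|_{L^\infty L^2}\lesssim\tau^{1/p}\big(\|u_j(0)\|+\|R_j\|_{L^1}\big)+\|h_j\|_{L^pL^2}.$$

In both cases, sum with weights $2^{j\sigma}$. By (9), the terms $R_j$ contribute at most $C\varepsilon$ times the left side, and are absorbed. ∎

Put

$$\|(a,v)\|_{E^r}=\|a\|_{L^\infty X^r\cap L^1Y^{r+1}}+\|v\|_{L^\infty B^{r-1}\cap L^1B^{r+1}}+\|(a,v)\|_{L^2B^r}.$$

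**Lemma 2 (viscous acoustics).** *Let $r\in\{s-1,s\}$ and*

$$a_t+\operatorname{div}(aw)+\operatorname{div}v=f,\qquad v_t-\mathcal Lv+\gamma\nabla a=g.$$

*Then*

$$\|(a,v)\|_{E^r}\lesssim\|a(0)\|_{X^r}+\|v(0)\|_{B^{r-1}}+\|f\|_{L^1X^r}+\|g\|_{L^1B^{r-1}}.$$

*Proof.* Let $\Lambda=(-\Delta)^{1/2}$, $\phi=\Delta^{-1}\operatorname{div}v$ and $b=\nu a+\phi$. Since $\Delta^{-1}\operatorname{div}\mathcal Lv=\nu\operatorname{div}v$,

$$b_t+w\cdot\nabla b+\gamma a=h:=\nu f+\Delta^{-1}\operatorname{div}g+w\cdot\nabla\phi-\nu a\operatorname{div}w.$$

Test the equations for $b_j,v_j,a_j$ against $b_j,\Lambda^{-2}v_j,\Lambda^{-2}a_j$:

$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|b_j\|^2+\gamma\nu\|a_j\|^2+\gamma\langle a_j,\phi_j\rangle&\le H_j\|b_j\|,\\
\tfrac12\tfrac d{dt}\|\Lambda^{-1}v_j\|^2+\min(\mu,\nu)\|v_j\|^2+\gamma\langle a_j,\phi_j\rangle&\le H_j\|\Lambda^{-1}v_j\|,\\
\tfrac12\tfrac d{dt}\|\Lambda^{-1}a_j\|^2-\langle a_j,\phi_j\rangle&\le H_j\|\Lambda^{-1}a_j\|.
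\end{aligned}\tag{12}
$$

Here $H_j=R_j+\|h_j\|+\|\Lambda^{-1}(f_j,g_j)\|+\|(aw)_j\|$, with $R_j$ given by (9) for $w\cdot\nabla b$. The products $w\cdot\nabla\phi$ and $wa$ are of type $L^2B^s\cdot L^2B^r$, and $a\operatorname{div}w$ is of type $L^\infty B^r\cdot L^1B^s$. Therefore

$$\sum_j2^{jr}\|H_j\|_{L^1}\lesssim\|f\|_{L^1X^r}+\|g\|_{L^1B^{r-1}}+\varepsilon\|(a,v)\|_{E^r}.\tag{13}$$

Add the lines of (12) with weights $1,1,2\gamma$. The cross terms cancel, leaving

$$\tfrac12(e_j^2)'+c\|(a_j,v_j)\|^2\le CH_je_j,\qquad e_j^2:=\|b_j\|^2+\|\Lambda^{-1}v_j\|^2+2\gamma\|\Lambda^{-1}a_j\|^2.$$

Since $\|\phi_j\|\le\|\Lambda^{-1}v_j\|$, we have $e_j\simeq(1+2^{-j})\|a_j\|+2^{-j}\|v_j\|$. In particular, $\|(a_j,v_j)\|\gtrsim\min(1,2^j)e_j$. Applying (10), and then integrating the energy inequality, gives

$$\|e_j\|_{L^\infty}+\min(1,4^j)\|e_j\|_{L^1}+\|(a_j,v_j)\|_{L^2L^2}\lesssim G_j:=e_j(0)+\|H_j\|_{L^1}.$$

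The middle term controls $\min(1,2^j)\|a_j\|_{L^1L^2}$ for all $j$, and $2^j\|v_j\|_{L^1L^2}$ for $j\le0$. For $j>0$, the second line of (12) and (10) give

$$2^j\|v_j\|_{L^1L^2}\lesssim G_j+\|a_j\|_{L^1L^2}\lesssim G_j.$$

Sum with weights $2^{jr}$ and absorb the last term of (13). ∎

**Solvability.** In the next section we solve these three linear problems with data as in Theorem 1. To do so, apply the orthogonal Fourier projector $J_k$ onto $\{1/k\le|\xi|\le k\}$ to the data, the sources and the convection terms. This gives linear ODEs in $J_kL^2$. The projector disappears in the inner products above, so the estimates hold uniformly in $k$.

A weak-* limit in $L^\infty_tL^d_x$ then solves the linear problem and satisfies the same bounds. Its blocks are continuous in time, by the equation. It is therefore continuous in every $B^\sigma$ for which its $L^\infty B^\sigma$ norm is finite. Uniqueness follows from the estimates.

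## 4. The fixed-point map

For $r\in\{s-1,s\}$ put

$$\|U\|_r=\|(\rho,a)\|_{L^\infty X^r}+\|(\rho_t,a_t)\|_{L^2B^{r-1}}+\|(u,v)\|_{L^1B^{r+1}}+\|(u,a,v)\|_{L^2B^r}.$$

We work in the ball $K=\{\|U\|_s\le\varepsilon\}$ and measure differences in $\|\cdot\|_{s-1}$. Neither involves $\tau$. We take $\kappa=\varepsilon^2$.

For elements of $K$,

$$\|S(U)\|_{L^1B^s}\lesssim\|(u,a,v)\|_{L^2B^s}^2,\qquad\|S(U_1)-S(U_2)\|_{L^1B^{s-1}}\lesssim\varepsilon\|U_1-U_2\|_{s-1}.\tag{14}$$

For the polynomial terms, use the product laws with the velocities in $L^2_t$ and the densities in $L^\infty_t$. For the pressure, use (F), $q(0)=q'(0)=0$ and

$$q(a_1)-q(a_2)=(a_1-a_2)\int_0^1q'\big(a_2+\theta(a_1-a_2)\big)\,d\theta.$$

Given $\bar U\in K$, let $U=\Phi(\bar U)$ solve the following linear system, with the data of Theorem 1:

$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho\bar u)=0,\\
&a_t+\operatorname{div}(a\bar v)+\operatorname{div}v=0,\\
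&v_t-\mathcal Lv+\gamma\nabla a=-(\bar\rho u+\bar av)_t-\operatorname{div}S(\bar U),\\
&\tau(u_t+\bar u\cdot\nabla u)+u=v.
\end{aligned}\tag{15}
$$

We collect the quantities to be bounded in

$$
\begin{aligned}
N(U)={}&\|(a,v)\|_{E^s}+\|u\|_{L^\infty B^{s-1}\cap L^2B^s\cap L^1B^{s+1}}+\tau\|u\|_{L^\infty B^{s+1}}\\
&+\|(u_t,v_t)\|_{L^1Y^s}+\tau^{-1}\|u-v\|_{L^1Y^s}+\tau^{-1/2}\|u-v\|_W.
\end{aligned}
$$

The last two terms are omitted when $\tau=0$.

**Lemma 3.** *System (15) has a unique solution with $\rho\in L^\infty X^s$ and $N(U)<\infty$. It satisfies (3) and*

$$N(U)\lesssim I_0+\|(\bar u,\bar a,\bar v)\|_{L^2B^s}^2,\qquad N(U)+\|U\|_s\le\varepsilon/2.\tag{16}$$

*Proof.* Lemma 1(a) gives $\rho$ and (3).

First replace the right side of the third equation by a given $g\in L^1B^{s-1}$. Solve for $(a,v)$, and then for $u$. We claim that

$$N(U)\lesssim G:=I_0+\|g\|_{L^1B^{s-1}}.\tag{17}$$

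Lemma 2 bounds $(a,v)$ in $E^s$, and hence $v_t=\mathcal Lv-\gamma\nabla a+g$ in $L^1Y^s$. If $\tau=0$, then $u=v$ and (17) follows.

If $\tau>0$, apply Lemma 1(b) with $(p,\sigma)=(\infty,s-1)$ and $(1,s+1)$. Together with interpolation, this bounds the rest of the first line of $N$. Next, $z=u-v$ solves

$$z_t+z/\tau=\gamma\nabla a-F,\qquad F=\mathcal Lv+g+\bar u\cdot\nabla u,$$

where $\|F\|_{L^1B^{s-1}}+\|\nabla a\|_{L^1Y^s\cap L^2B^{s-1}}\lesssim G$. The kernel $e^{-t/\tau}$ has $L^1$ norm at most $\tau$ and $L^2$ norm at most $\sqrt\tau$. By Young's inequality,

$$\|z\|_{L^1Y^s}\lesssim\tau G,\qquad\|z\|_{L^2B^{s-1}}\lesssim\sqrt\tau\,G.$$

Since $1\le\tau^{-1/2}\min(1,2^{-j})+\tau^{1/2}2^j$ for all $j$, we also get

$$\|z\|_{L^1B^s}\le\tau^{-1/2}\|z\|_{L^1Y^s}+\tau^{1/2}\|z\|_{L^1B^{s+1}}\lesssim\sqrt\tau\,G.$$

Finally, $u_t=-z/\tau-\bar u\cdot\nabla u$ has norm $\lesssim G$ in $L^1Y^s$. This proves (17).

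It remains to solve the affine equation

$$g=-(\bar\rho u+\bar av)_t-\operatorname{div}S(\bar U)\qquad\text{in }L^1B^{s-1}.$$

By the product laws,

$$\|(\bar\rho u)_t\|_{L^1B^{s-1}}\lesssim\|\bar\rho_t\|_{L^2B^{s-1}}\|u\|_{L^2B^s}+\|\bar\rho\|_{L^\infty X^s}\|u_t\|_{L^1Y^s}\lesssim\varepsilon N(U),$$

and likewise for $(\bar av)_t$. By (17) with zero data, the linear part of the right side has norm $O(\varepsilon)$. So there is exactly one solution $g$, and by (14) and (17),

$$\|g\|_{L^1B^{s-1}}\lesssim\varepsilon I_0+\|(\bar u,\bar a,\bar v)\|_{L^2B^s}^2.$$

This gives the first bound in (16). The continuity equations give $\|(\rho_t,a_t)\|_{L^2B^{s-1}}\lesssim\|(\rho\bar u,a\bar v,v)\|_{L^2B^s}$. Hence $N(U)+\|U\|_s\le C\varepsilon^2\le\varepsilon/2$. ∎

## 5. The difference estimate

Let $U_1,U_2$ be given by Lemma 3 from $\bar U_1,\bar U_2\in K$. The two problems may have different data and different values of $\tau$. Write $\delta f=f_1-f_2$ and $M_i=v_i+\bar\rho_iu_i+\bar a_iv_i$, and define $D$ by (6).

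The next lemma controls every component except $\delta u$. It uses the differences of the three conservation laws only, and these do not contain $\tau$.

**Lemma 4.** *If $D$ and $\|\delta\bar U\|_{s-1}$ are finite, then so is $\|\delta U\|_{s-1}$, and*

$$\|(\delta\rho,0,\delta a,\delta v)\|_{s-1}+\|\delta a\|_{L^1Y^s}+\|\delta M\|_{L^\infty B^{s-2}}\lesssim\Theta,\tag{18}$$

*where $\Theta=D+\varepsilon\|\delta\bar U\|_{s-1}+\varepsilon\|\delta U\|_{s-1}$.*

*Proof.* Since $T<\infty$, (14)–(16) give $\delta\rho_t,\delta a_t\in L^2B^{s-2}$ and $\delta M_t\in L^1B^{s-2}$. Together with (16) and $D<\infty$, this makes all the norms in (18) finite.

Split $\delta M=\delta v+\omega+\pi$, where

$$\omega=\bar\rho_1\delta u+\bar a_1\delta v+\Pi'_{u_2}\delta\bar\rho+\Pi'_{v_2}\delta\bar a,\qquad\pi=\Pi_{u_2}\delta\bar\rho+\Pi_{v_2}\delta\bar a.$$

The point is that $\omega$ has the spatial regularity of $\delta v$, while $\pi$ can be differentiated in time:

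$$\|\omega\|_{L^1X^s\cap L^2B^{s-1}}+\|\pi\|_{L^\infty B^{s-2}}+\|\pi_t\|_{L^1B^{s-2}}\lesssim\Theta.\tag{19}$$

This follows from (P), as listed below. In each row the first factor is $O(\varepsilon)$, by (16) or the definition of $K$. The second is controlled by $\|\delta U\|_{s-1}+\|\delta\bar U\|_{s-1}$. The terms with $a$ and $v$ are identical.

| Term | First factor | Second factor | Result |
|---|---|---|---|
| $\bar\rho_1\,\delta u$ | $L^\infty X^s$ | $W$ | $L^1X^s\cap L^2B^{s-1}$ |
| $\Pi'_{u_2}\delta\bar\rho$ | $L^1B^{s+1}\cap L^2B^s$ | $L^\infty X^{s-1}$ | $L^1X^s\cap L^2B^{s-1}$ |
| $\Pi_{u_2}\delta\bar\rho$ | $L^\infty B^{s-1}$ | $L^\infty B^{s-1}$ | $L^\infty B^{s-2}$ |
| $\Pi_{\partial_tu_2}\delta\bar\rho$ | $L^1Y^s$ | $L^\infty X^{s-1}$ | $L^1B^{s-2}$ |
| $\Pi_{u_2}\delta\bar\rho_t$ | $L^2B^s$ | $L^2B^{s-2}$ | $L^1B^{s-2}$ |

In the first two rows, the indices used have sum at least $2s-1>0$. The last three rows need no condition on the sum. This is why $d=2$ is allowed.

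Now put $m=\delta v+\omega=\delta M-\pi$. Subtracting the two copies of (15) gives

$$
\begin{aligned}
&\delta\rho_t+\operatorname{div}(\delta\rho\,\bar u_1)=-\operatorname{div}(\rho_2\,\delta\bar u),\\
&\delta a_t+\operatorname{div}(\delta a\,\bar v_1)+\operatorname{div}m=\operatorname{div}(\omega-a_2\,\delta\bar v),\\
&m_t-\mathcal Lm+\gamma\nabla\delta a=-\pi_t-\mathcal L\omega-\operatorname{div}\big(S(\bar U_1)-S(\bar U_2)\big).
\end{aligned}\tag{20}
$$

The products $\rho_2\delta\bar u$ and $a_2\delta\bar v$ are estimated as in the first row of the table. By (14) and (19), the first two right sides are $O(\Theta)$ in $L^1X^{s-1}$, and the third is $O(\Theta)$ in $L^1B^{s-2}$. Also $\|m(0)\|_{B^{s-2}}\lesssim\Theta$.

Lemma 1(a), and Lemma 2 with $r=s-1$, now give

$$\|\delta\rho\|_{L^\infty X^{s-1}}+\|(\delta a,m)\|_{E^{s-1}}\lesssim\Theta.$$

With (19), this bounds $\delta v=m-\omega$ in $W$ and $\delta M=m+\pi$ in $L^\infty B^{s-2}$. Every flux in the first two lines of (20) is then $O(\Theta)$ in $L^2B^{s-1}$. This bounds $\delta\rho_t$ and $\delta a_t$ in $L^2B^{s-2}$. ∎

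## 6. Proof of Theorem 1

**Contraction.** Fix $\tau$ and the data. Suppose that $\bar U_1,\bar U_2\in K$ have the same initial densities, so that $D=0$. We have $\delta u(0)=0$ and

$$\tau(\delta u_t+\bar u_1\cdot\nabla\delta u)+\delta u=\delta v-\delta\bar u\cdot\tau\nabla u_2 .$$

By (16), $\|\tau\nabla u_2\|_{L^\infty B^s}\lesssim\varepsilon$. Lemma 1(b) with $(p,\sigma)=(1,s)$ and $(2,s-1)$ therefore gives

$$\|\delta u\|_W\lesssim\|\delta v\|_W+\varepsilon\|\delta\bar u\|_W.$$

For $\tau=0$ this is trivial. Combining it with (18) and taking $\varepsilon$ small, we obtain

$$\|\Phi(\bar U_1)-\Phi(\bar U_2)\|_{s-1}\le\tfrac12\|\bar U_1-\bar U_2\|_{s-1}.\tag{21}$$

**Existence.** By (16), $\Phi$ maps $K$ into $K$. All elements of $\Phi(K)$ have the same initial values and satisfy $\rho_t,a_t\in L^2B^{s-2}$. Since $T<\infty$, any two of them are at finite distance in $\|\cdot\|_{s-1}$.

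By (21), the iterates $\Phi^k(0)$, $k\ge1$, converge in this distance. The limit $U$ has the same initial densities, and lies in $K$ by Fatou's lemma. By (21) again, $U$ is a fixed point, and it is the only one in $K$.

Thus $U$ is a strong solution of (2) on $[0,T]$; note that $n>0$ because $|a|\lesssim\varepsilon$. Lemma 3 gives (3) and $N(U)\lesssim I_0+\varepsilon N(U)$. Hence $N(U)\lesssim I_0$, which contains (4) and (5).

**Uniqueness.** It suffices to show that every strong solution $U$ with these data is a fixed point in $K$.

We first check that its norms on $[0,T]$ are finite. The bound (9) is pointwise in time, so (11) gives $\rho,a\in L^\infty X^s$ and $\tau u\in L^\infty B^{s+1}$ without any smallness. For $a$, the source is $-\operatorname{div}v\in L^1X^s$.

If $\tau>0$, the last equation of (2) gives $u_t\in L^1B^{s-1}$. The third equation reads

$$n(v_t+v\cdot\nabla v)+\rho(u_t+u\cdot\nabla u)=\mathcal Lv-\nabla P(n).$$

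The function $n$ is bounded away from zero, because $n>0$ and $a\in C([0,T];C_0)$. Divide by $n$, or by $n+\rho$ if $\tau=0$. By (F), we get $v_t\in L^1B^{s-1}$. Hence $u,v\in L^\infty B^{s-1}\cap L^1B^{s+1}\subset L^2B^s$, and then $\rho_t,a_t\in L^2B^{s-1}$. So $N(U)+\|U\|_s<\infty$.

The norm $\|U\|_s$ taken over $[0,t]$ is therefore continuous in $t$, and it is at most $\varepsilon^2$ at $t=0$. Whenever it is at most $\varepsilon$, Lemma 3 shows that $U=\Phi(U)$ on $[0,t]$, so it is at most $\varepsilon/2$. It follows that $U\in K$ and $U=\Phi(U)$ on $[0,T]$.

By uniqueness, the solutions for different $T$ agree. Their bounds do not depend on $T$, so they hold on $\mathbb R_+$. ∎

## 7. Proof of Theorem 2

We may assume $D<\infty$. Apply Lemma 4 to the two fixed points $\bar U_1=U_1=U^\tau$ and $\bar U_2=U_2=U^0$. Since $u^0=v^0$, we have $\delta u=\delta v+(u^\tau-v^\tau)$, and (5) gives

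$$\|\delta u\|_W\le\|\delta v\|_W+C\sqrt\tau.$$

With (18), this yields

$$\|\delta U\|_{s-1}+\|\delta a\|_{L^1Y^s}+\|\delta M\|_{L^\infty B^{s-2}}\lesssim D+\sqrt\tau+\varepsilon\|\delta U\|_{s-1}.$$

Absorb the last term and let $T\to\infty$. This proves (7). Interpolation with (3) and (4) gives (8).

Finally, let $d\ge3$ and $Q=\rho+n$. Since $V^0=v^0$,

$$\delta M=Q^\tau\,\delta V+v^0\,\delta Q.$$

Now $2s-2>0$. By (P) and (F), multiplication by $Q^\tau$ and by $1/Q^\tau$ is uniformly bounded on $B^{s-2}$, and $\|v^0\delta Q\|_{B^{s-2}}\lesssim\|\delta Q\|_{B^{s-1}}$. Therefore

$$\|\delta M\|_{B^{s-2}}+\|\delta Q\|_{B^{s-1}}\simeq\|\delta V\|_{B^{s-2}}+\|\delta Q\|_{B^{s-1}},$$

both at $t=0$ and in the Chemin–Lerner $L^\infty$ norms. So $M$ may be replaced by $V$ in (6) and (7). ∎
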